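\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}
\newcommand\PP{{\mathbb{P}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\cO{{\mathcal O}}

\begin{document}

\title{On splitting of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a Fano manifold homeomorphic to a product of closed
  manifolds is a product of Fano manifolds, provided that it has no
  small contraction of length one. This covers all Fano manifolds of
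  pseudoindex at least two. No proviso is needed in dimension at most
  five.
\end{abstract}

\maketitle

\section{Results}

Can one tell from the topology of a Fano manifold whether it is a
product? In this note we give the following answer.

\begin{thm}\label{splitting}
  Let $X$ be a complex Fano manifold with a homeomorphism
  $X\simeq M_1\times\dots\times M_k$, where the $M_i$ are closed
  connected topological manifolds of positive dimension. Assume that at
  least one of the following conditions holds:
  \begin{enumerate}
  \item $X$ has no small extremal contraction of length one,
  \item at most one of the $M_i$ has real dimension greater than $4$,
  \item $X$ is toric.
  \end{enumerate}
  Then $X\cong X_1\times\dots\times X_k$, where the $X_i$ are Fano
  manifolds, and for every $i$ the rings $\HH^*(X_i)$ and $\HH^*(M_i)$
  pull back to the same subring of $\HH^*(X)$.
\end{thm}

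Condition (1) holds if $X$ has pseudoindex at least two, that is, if
$-K_X\cdot C\geq 2$ for every rational curve $C$. In particular it holds
if $X$ is spin. Condition (2) holds whenever $\dim X\leq 5$. The factors
$M_i$ are not assumed to carry a complex, or even a smooth, structure.

The closest earlier result is due to Q.~Li \cite{Li}: if one member of a
connected smooth family of Fano manifolds is a product, then so are all
the others. His theorem needs none of the conditions (1)--(3). Under any
of them, theorem \ref{splitting} replaces deformation equivalence by
homeomorphism. Tensor decompositions of cohomology rings of K\"ahler
manifolds were studied by Looijenga and Lunts \cite{LL} and by Voisin
\cite{Voisin}. Their results concern Lefschetz operators and Hodge
structures on the factors. A splitting of the manifold itself cannot be
expected in that generality, since it fails already when $-K_X$ is nef
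and big, see example \ref{mukai}.

One consequence is a version for products of the theorem of Hirzebruch
and Kodaira \cite{HK}.

\begin{cor}\label{projective}
  Let $X$ be a Fano manifold homeomorphic to
  $\PP^{n_1}\times\dots\times\PP^{n_k}$. Suppose that the numbers
  $n_i+1$ have a common divisor greater than one, or that at most one
  $n_i$ exceeds $2$. Then $X\cong\PP^{n_1}\times\dots\times\PP^{n_k}$.
  In particular, for all $n$ and $k$, the only Fano manifold
  homeomorphic to $(\PP^n)^k$ is $(\PP^n)^k$.
\end{cor}

The main point in the proof of the theorem is that the K\"unneth
components of $c_1(X)$ are nef. We use the method of Wi\'sniewski
\cite{Duke}, \cite{Asian}, who showed that most walls of the nef cone
are detected by the failure of the hard Lefschetz theorem. The remaining
walls come from semismall contractions of length one, and rational
cohomology does not see them. Our main technical result is an
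obstruction to such walls which comes from the integral lattice.

\begin{prop}\label{inequality}
  Let $X$ be a projective manifold of dimension $n$ with $\HH^1(X)=0$
  and $\HH^2(X,\cO_X)=0$, homeomorphic to a product $M\times N$ of
  closed manifolds. Let $a\in\HH^2(M)$ and $b\in\HH^2(N)$ be such that
  $a+b$ is ample, and put $D=a+sb$ for a rational number $s>0$. Let $E$
  and $F$ be subvarieties of $X$ with $\codim E=\dim F=r$, where
  $1\leq r\leq n/2$. Assume that:
  \begin{enumerate}
  \item $D^{n-2r}\cdot[E]$ is a nonnegative multiple of $[F]$,
  \item $D$ is numerically trivial on $F$.
  \end{enumerate}
  Then $(-1)^r\,E\cdot F\geq r+1$.
\end{prop}

To pass from nefness to a splitting we need the following.

\begin{prop}\label{nef}
  Let $X\simeq M_1\times\dots\times M_k$ be a Fano manifold, with the
  $M_i$ as in theorem \ref{splitting}, and write $c_1(X)=a_1+\dots+a_k$
  with $a_i\in\HH^2(M_i)$. If all the $a_i$ are nef, then the conclusion
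  of theorem \ref{splitting} holds.
\end{prop}

We do not prove theorem \ref{splitting} for all Fano manifolds. The case
left open involves one special kind of small contraction, of which we
know no example. It is described in remark \ref{left}.

\subsection*{Notation}
Varieties are complex and irreducible. The sign $\cong$ means
isomorphism and $\simeq$ means homeomorphism. Cohomology has rational
coefficients unless others are indicated. The cohomology of a factor of
a product is identified with its pull-back. The class of a subvariety
$T$ is $[T]$. We say that $D\in\HH^2(X,\RR)$ is a \emph{Lefschetz class}
if multiplication by $D^j$ is an isomorphism
$\HH^{n-j}(X,\RR)\to\HH^{n+j}(X,\RR)$ for every $j\geq0$, where
$n=\dim X$.

\section{Proofs}

\subsection{Proof of theorem \ref{splitting}}
Our reference for Mori theory is \cite{KM}. A Fano manifold $X$ is simply
connected and $\HH^2(X,\cO_X)=0$. Its cone of curves is spanned by
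finitely many extremal rays. Each ray $R$ has a contraction
$\varphi:X\to Y$, which contracts exactly the curves with class in $R$.
A $\QQ$-divisor which vanishes on $R$ is pulled back from $Y$. The
contraction is small if its exceptional locus $\Exc(\varphi)$ has
codimension at least two. The length $\ell(R)$ is the least value of
$-K_X\cdot C$ on rational curves $C$ with class in $R$.

We use the inequality of Ionescu and Wi\'sniewski, \cite{Ionescu},
\cite[Thm.~1.1]{Crelle}.

\begin{thm}\label{IW}
  If $F$ is an irreducible component of a positive-dimensional fiber of
  $\varphi$, then
  $\dim\Exc(\varphi)+\dim F\geq\dim X+\ell(R)-1$.
\end{thm}

We now derive theorem \ref{splitting} from the two propositions and from
lemmas \ref{lefschetz}, \ref{semismall} and \ref{one}, which are proved
below.

\begin{proof}
  We may assume $k\geq2$. Since $\HH^1(X)=0$, we can write
  $c_1(X)=a_1+\dots+a_k$ with $a_i\in\HH^2(M_i)$. By proposition
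  \ref{nef} it is enough to show that each $a_i$ is nef. Suppose that
  $a=a_1$ is not. Put $M=M_1$, $N=M_2\times\dots\times M_k$ and
  $b=a_2+\dots+a_k$.

  Let $s$ be the least number in $[0,1]$ such that $D=a+sb$ is nef. Then
  $0<s<1$, the number $s$ is rational, and $D$ vanishes on an extremal
  ray $R$. As $a+b$ is ample, we have
  \begin{equation}\label{signs}
    a\cdot R<0<b\cdot R\,.
  \end{equation}
  By lemma \ref{lefschetz} the class $D$ is Lefschetz, so lemma
  \ref{semismall} applies to the contraction $\varphi$ of $R$. Thus
  $\varphi$ is birational of length one. Let $r$ be the codimension of
  $\Exc(\varphi)$, let $E$ be any component of $\Exc(\varphi)$ of this
  codimension, and let $F$ be a component of a general fiber of
  $E\to\varphi(E)$. By the same lemma, proposition \ref{inequality}
  applies and gives
  \begin{equation}\label{big}
    (-1)^r\,E\cdot F\geq r+1\,.
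  \end{equation}

  Under condition (1) we have $r=1$. Suppose that condition (2) holds.
  By (\ref{signs}), the class $a_1$ and some $a_j$ with $j\neq1$ are
  nonzero on $R$. On $F$ each of them is numerically a nonzero multiple
  of the ample class $c_1(X)$. Hence $a_1^r\neq0$ and $a_j^r\neq0$. Both
  $M_1$ and $M_j$ then have real dimension at least $2r$, so $r\leq2$.

  In every case, therefore, $r\leq2$ or $X$ is toric. By lemma \ref{one}
  we can choose $E$ so that $(-1)^rE\cdot F=1$. This contradicts
  (\ref{big}).
\end{proof}

\subsection{A lemma}
The $\mathfrak{sl}_2$ argument in the next proof is of the kind used in
\cite[Sect.~1]{LL}.

\begin{lemma}\label{lefschetz}
  Let $X\simeq M\times N$, $a$ and $b$ be as in proposition
  \ref{inequality}. Put $A=\HH^*(M,\RR)$ and $B=\HH^*(N,\RR)$.
  \begin{enumerate}
  \item The manifolds $M$ and $N$ have even dimensions $2m$ and $2m'$,
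    and $a^m\neq0$, $b^{m'}\neq0$.
  \item The subspaces $A^i\otimes B^j\subseteq\HH^{i+j}(X,\RR)$ are Hodge
    substructures. They depend only on the graded ring $\HH^*(X,\RR)$
    and the classes $a$, $b$.
  \item For every $s>0$ the class $D=a+sb$ is Lefschetz. Moreover there
    is a linear automorphism $w$ of $\HH^*(X,\RR)$ such that
    \begin{enumerate}
    \item $w(A^i\otimes B^j)=A^{2m-i}\otimes B^{2m'-j}$,
    \item $w(x)=D^{n-2r}x/(n-2r)!$ whenever $x\in\HH^{2r}(X,\RR)$,
      $2r\leq n$ and $D^{n-2r+1}x=0$,
    \item $(-1)^r\int_X x\cdot w(x)>0$ for every nonzero real class $x$
      of type $(r,r)$ with $2r\leq n$.
    \end{enumerate}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $\omega=a+b$. Since $\omega^n\neq0$, we have $a^mb^{m'}\neq0$ for
  some $m+m'=n$. Then $\dim M\geq2m$ and $\dim N\geq2m'$. The two
  dimensions add up to $2n$, which proves (1).

  Let $x\in A^{m-j}$ satisfy $a^jx=0$. Since $b^{m'+1}=0$, the binomial
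  formula gives $\omega^{m'+j}x=0$. The degree of $x$ is $n-(m'+j)$, so
  $x=0$ by the hard Lefschetz theorem on $X$. The manifold $M$ is
  orientable, because $X$ is. Poincar\'e duality now shows that
  $a^j:A^{m-j}\to A^{m+j}$ is bijective. Thus multiplication by $a$
  belongs to an $\mathfrak{sl}_2$-triple $(L_a,h_A,\Lambda_A)$ on $A$, in
  which $h_A$ acts on $A^i$ by $i-m$. In the same way we obtain a triple
  $(L_b,h_B,\Lambda_B)$ on $B$.

  The two triples act on $\HH^*(X,\RR)=A\otimes B$ and commute. Their sum
  has the same first two members as the Lefschetz triple $(L,h,\Lambda)$
  of $\omega$. Hence $\Lambda=\Lambda_A+\Lambda_B$, and
  $$h_A=[L_a,\Lambda]\,,\qquad h_B=[L_b,\Lambda]\,.$$
  The operator $\Lambda$ is determined by $\omega$ and the graded ring,
  and it has Hodge type $(-1,-1)$. The operators $L_a$ and $L_b$ have
  type $(1,1)$, because $\HH^2(X,\cO_X)=0$. The spaces $A^i\otimes B^j$
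  are the joint eigenspaces of $h_A$ and $h_B$, so (2) follows.

  We prove (3) first for $s=1$. Put
  $w=\exp(L)\exp(-\Lambda)\exp(L)$. This is the tensor product of the
  corresponding operators on $A$ and $B$. They change the signs of the
  eigenvalues of $h_A$ and $h_B$, which gives (a). If $y$ is primitive of
  degree $n-p$, then
  $$w\Bigl(\frac{L^jy}{j!}\Bigr)=(-1)^j\,\frac{L^{p-j}y}{(p-j)!}
  \qquad\text{for } 0\leq j\leq p\,.$$
  The case $j=0$ is (b). For (c) write $x=\sum_jL^jy_j/j!$, where $y_j$
  is real and primitive of type $(r-j,r-j)$. Distinct summands of the
  Lefschetz decomposition are orthogonal, so
  $$(-1)^r\int_Xx\cdot w(x)=\sum_j\frac{(-1)^{r-j}}{j!\,(n-2r+j)!}
  \int_X\omega^{n-2r+2j}\,y_j^2\,.$$
  This is positive by the Hodge--Riemann relations.

  For an arbitrary $s>0$ let $\theta$ act on $A^i\otimes B^j$ as
  multiplication by $s^{j/2}$. It is an automorphism of the graded ring
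  and $\theta(\omega)=D$, so $D$ is a Lefschetz class. By (2), $\theta$
  preserves Hodge types. It multiplies the top cohomology by $s^{m'}>0$.
  Therefore $\theta w\theta^{-1}$ has the properties (a)--(c) for $D$.
\end{proof}

\subsection{Proof of proposition \ref{inequality}}
A numerically trivial divisor on a projective manifold has trivial
rational cohomology class. Applied to a resolution of $F$, this shows
that $D\cdot[F]=0$. Hence $D^{n-2r+1}\cdot[E]=0$. Let $w$ be the operator
of lemma \ref{lefschetz}(3). It is injective and $[E]\neq0$, so property
(b) gives
$$w[E]=c\,[F]\qquad\text{with } c>0\,.$$
Decompose both classes into K\"unneth components:
$$[E]=\sum_iE_i\,,\qquad E_i\in A^i\otimes B^{2r-i},$$
$$[F]=\sum_iF_i\,,\qquad F_i\in A^{2m-i}\otimes B^{2m'-2r+i}.$$
By (a) we have $w(E_i)=cF_i$. For degree reasons $E_i\cdot F_j=0$ when
$i\neq j$. Thus
\begin{equation}\label{sum}
  (-1)^r\,E\cdot F=\sum_{i=0}^{2r}\mu_i\,,\qquad
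  \mu_i=(-1)^r\int_XE_i\cdot F_i=\frac{(-1)^r}{c}\int_XE_i\cdot w(E_i)\,.
\end{equation}

By lemma \ref{lefschetz}(2) each $E_i$ is a real class of type $(r,r)$.
So property (c) shows that $\mu_i\geq0$, and that $\mu_i>0$ whenever
$F_i\neq0$.

Modulo torsion, the integral cohomology of $X$ is the tensor product of
those of $M$ and $N$. The classes $[E]$ and $[F]$ are integral, hence so
are all the $E_i$ and $F_i$. Therefore each $\mu_i$ is an integer.

Finally, $s\neq1$, since $\omega=a+b$ is ample and $D$ is trivial on $F$.
On $F$ we have the numerical equivalences
$$b\equiv\frac{1}{1-s}\,\omega\,,\qquad a\equiv\frac{-s}{1-s}\,\omega\,.$$
Consequently, for $j=0,1,\dots,r$,
$$\int_Xa^jb^{r-j}\cdot F_{2j}=\int_Fa^jb^{r-j}\neq0\,.$$
Hence each of the $r+1$ integers $\mu_0,\mu_2,\dots,\mu_{2r}$ is at least
one, and the proposition follows from (\ref{sum}).

\subsection{Contractions supported by a Lefschetz class}
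The next lemma is essentially due to Wi\'sniewski \cite{Duke},
\cite{Asian}. We include the short argument.

\begin{lemma}\label{semismall}
  Let $X$ be a Fano manifold of dimension $n$ and let $D$ be a nef
  rational Lefschetz class which vanishes on an extremal ray $R$. Then
  the contraction $\varphi:X\to Y$ of $R$ is birational and $\ell(R)=1$.
  Let $r=\codim\Exc(\varphi)$, let $E$ be a component of $\Exc(\varphi)$
  of codimension $r$, and let $F$ be a component of a general fiber of
  $E\to Z=\varphi(E)$. Then $\dim F=r$, $\dim Z=n-2r$, and the
  assumptions (1) and (2) of proposition \ref{inequality} hold.
\end{lemma}

\begin{proof}
  Write $D=\varphi^*D_Y$. Let $T\subseteq X$ be a subvariety of dimension
  $d$. If $\dim\varphi(T)<2d-n$, then $D^{2d-n}$ annihilates the nonzero
  class $[T]\in\HH^{n-(2d-n)}(X)$, which is impossible. So $\varphi$ is
  semismall, that is,
  $$2\dim T\leq n+\dim\varphi(T)\qquad\text{for every } T.$$
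  Taking $T=X$ we see that $\varphi$ is birational. Taking $T=E$ we get
  $\dim E+\dim F\leq n$. The variety $F$ lies in no other component of
  $\Exc(\varphi)$, so it is a component of a fiber of $\varphi$. Theorem
  \ref{IW} now gives $\ell(R)=1$ and $\dim F=r$. Hence $\dim Z=n-2r$.

  Since $E$ is irreducible, all the components of a general fiber of
  $E\to Z$ have the same cohomology class. If there are $q$ of them, then
  $$D^{n-2r}\cdot[E]=q\,(D_Y^{n-2r}\cdot Z)\,[F]\,.$$
  The coefficient is nonnegative, because $D_Y$ is nef. Clearly $D$ is
  numerically trivial on $F$.
\end{proof}

To compute $E\cdot F$ we need two known results. The first one is due to
Kawamata \cite[Thm.~1.1]{Kawamata}, the second to de Cataldo and
Migliorini \cite[Sect.~2.4]{dCM}.

\begin{thm}\label{fourfold}
  Let $W$ be a projective manifold of dimension $4$. The exceptional
  locus of a small contraction of a $K_W$-negative extremal ray is a
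  disjoint union of planes $\PP^2$ with normal bundle
  $\cO(-1)^{\oplus2}$.
\end{thm}

\begin{thm}\label{index}
  Let $W$ be a projective manifold of dimension $2r$ with a semismall
  morphism to a projective variety. Let $F_1,\dots,F_q$ be the
  $r$-dimensional components of one fiber. Then the matrix
  $\bigl((-1)^rF_i\cdot F_j\bigr)$ is positive definite.
\end{thm}

\begin{lemma}\label{one}
  In the situation of lemma \ref{semismall} assume that $r\leq2$ or that
  $X$ is toric. Then $E$ can be chosen so that $(-1)^rE\cdot F=1$.
\end{lemma}

\begin{proof}
  Let $X$ be toric. By \cite{Reid}, $E$ is a transversal intersection of
  $r$ invariant divisors and $F\cong\PP^r$. On a line in $F$ these
  divisors have negative degrees $-d_1,\dots,-d_r$, and
  $\ell(R)=r+1-\sum d_i$. Since $\ell(R)=1$, all the $d_i$ are equal to
  $1$. Thus $E\cdot F=(-1)^r$.

  Now let $r\leq2$. Let $W\subseteq X$ be the preimage of the
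  intersection of $n-2r$ general very ample divisors on $Y$. It is a
  projective manifold of dimension $2r$, and $-K_W$ is ample relative to
  $Y$. The set $W\cap\Exc(\varphi)$ has dimension $r$, so $\varphi|_W$ is
  semismall. For each component $E$ of codimension $r$, the intersection
  $E\cap W$ is generically transversal and consists of finitely many
  general fibers of $E\to\varphi(E)$.

  We claim that $E$ can be chosen so that every component of $E\cap W$
  has self-intersection $(-1)^r$ in $W$. If $r=1$, such a component is a
  contracted curve on a smooth surface with negative canonical degree,
  hence a $(-1)$-curve.

  If $r=2$, the relative cone theorem gives a $K_W$-negative extremal ray
  of $W$ whose curves are contracted by $\varphi$. Its contraction is
  small. By theorem \ref{fourfold} the set $W\cap\Exc(\varphi)$ contains
  a plane $P$ with $N_{P/W}\cong\cO(-1)^{\oplus2}$. This plane is a
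  component of $E\cap W$ for some $E$ of codimension two. The normal
  bundle of $W$ is trivial along $P$ and $\HH^1(P,\cO(-1))=0$, so
  $$N_{P/X}\cong\cO(-1)^{\oplus2}\oplus\cO^{\oplus(n-4)}.$$
  Being a plane with this normal bundle is a constructible condition.
  Since $E$ is irreducible, it holds either for all the components of a
  general fiber of $E\to\varphi(E)$ or for none of them. As $W$ is
  general, it holds for every component $F$ of $E\cap W$. The
  self-intersection of $F$ in $W$ is then
  $c_2(N_{F/W})=c_2(N_{F/X})=1$. This proves the claim.

  A positive definite integral matrix with all diagonal entries equal to
  $1$ is the identity. By theorem \ref{index}, distinct components of
  $E\cap W$ in the same fiber therefore have intersection number zero.
  Components in different fibers are disjoint. Computing in $W$, we get
  $E\cdot F=[E\cap W]\cdot F=(-1)^r$.
\end{proof}

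\subsection{Proof of proposition \ref{nef}}
We may assume $k\geq2$. By lemma \ref{lefschetz}(1) we have
$\dim M_i=2n_i$ and $a_i^{n_i}\neq0$, while $a_i^{n_i+1}=0$. The base
point free theorem gives contractions $f_i:X\to X_i$ onto normal
projective varieties of dimension $n_i$, and an integer $e>0$, such that
$ea_i=f_i^*L_i$ for ample line bundles $L_i$. Put
$$f=(f_1,\dots,f_k):X\longrightarrow X'=X_1\times\dots\times X_k$$
and $L'=L_1\boxtimes\dots\boxtimes L_k$. The bundle $f^*L'=-eK_X$ is
ample, so $f$ is finite. Since $\dim X'=\dim X$, it is surjective.

Rational Pontryagin classes are defined for topological manifolds, are
invariant under homeomorphisms and are multiplicative in products, see
\cite{Novikov}, \cite{KS}. Hence $\widehat A(X)=\prod_i\widehat A(M_i)$.
The Todd class of $X$ equals $\exp(c_1(X)/2)\,\widehat A(X)$. With
suitable orientations of the $M_i$, the Riemann--Roch theorem gives
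\begin{equation}\label{RR}
  \chi\Bigl(X,\sum_it_ia_i\Bigr)=\prod_i\int_{M_i}
  \exp\bigl((t_i+\tfrac12)a_i\bigr)\,\widehat A(M_i)\,.
\end{equation}
Each factor on the right depends on one variable only, and
$\chi(X,\cO_X)=1$. It follows that
$$\chi\Bigl(X,\sum_it_ia_i\Bigr)=\prod_i\chi(X,t_ia_i)\,.$$
By Kodaira vanishing, nef line bundles on $X$ have no higher cohomology.
Therefore, for every integer $t\geq0$,
$$h^0(X,-teK_X)=\prod_ih^0(X,tea_i)=\prod_ih^0(X_i,tL_i)=h^0(X',tL')\,.$$
The pull-back $f^*$ on sections is injective, so it is an isomorphism of
the section rings of the ample bundles $L'$ and $-eK_X$. Thus $f$ is an
isomorphism, and the $X_i$ are Fano manifolds.

It remains to compare the subrings. The class $a_i$ is pulled back both
from $M_i$ and from $X_i$. In either decomposition the class
$c_1(X)-a_i$ is pulled back from the product of the other factors. By
lemma \ref{lefschetz}(2) the two K\"unneth bigradings coincide, so
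$\HH^*(X_i)=\HH^*(M_i)$. This completes the proof of proposition
\ref{nef}, and with it that of theorem \ref{splitting}.

\subsection{Proof of corollary \ref{projective}}
Let $x_i\in\HH^2(X,\ZZ)$ correspond to the hyperplane class of
$\PP^{n_i}$. The second Stiefel--Whitney class is a topological
invariant, so $c_1(X)=\sum_i(n_i+1+2k_i)\,x_i$ for some integers $k_i$.
Formula (\ref{RR}) does not use nefness. With all $t_i=0$ it reads
$$1=\chi(X,\cO_X)=\pm\prod_i\binom{k_i+n_i}{n_i}\,.$$
Each factor is an integer, hence equal to $\pm1$. This forces $k_i=0$ or
$k_i=-n_i-1$, so that $a_i=\pm(n_i+1)\,x_i$.

If the numbers $n_i+1$ have a common divisor greater than one, then $X$
has no ray of length one and condition (1) holds. If at most one $n_i$
exceeds $2$, then condition (2) holds. By theorem \ref{splitting}, $X$ is
a product of Fano manifolds $X_i$ of dimension $n_i$, and $c_1(X_i)$ is
divisible by $n_i+1$. The theorem of Kobayashi and Ochiai \cite{KO} gives
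$X_i\cong\PP^{n_i}$.

\section{Remarks}

\begin{rem}\label{left}
  Conditions (1)--(3) were used only in the last step of the proof of
  theorem \ref{splitting}. Without them the argument gives the following
  alternative for every Fano manifold
  $X\simeq M_1\times\dots\times M_k$. Either $X$ splits as in the
  theorem, or it has a semismall extremal contraction of length one whose
  exceptional locus has codimension $r\geq3$ and satisfies
  $(-1)^rE\cdot F\geq r+1$. For the standard flipping contraction, where
  $F\cong\PP^r$ and $N_{E/X}|_F\cong\cO(-1)^{\oplus r}$, this number is
  $1$. So an extension of theorem \ref{fourfold} to semismall
  contractions in dimension $2r$ would remove the conditions altogether.
  Even the bound $(-1)^rE\cdot F\leq r$ would be enough.
\end{rem}

The first example shows that the bound in proposition \ref{inequality} is
attained for every $r$. It also shows that $-K_X$ has to be ample in
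theorem \ref{splitting}.

\begin{ex}\label{mukai}
  Scale the extension class of the Euler sequence
  $$0\longrightarrow\Omega(1)\longrightarrow\cO^{\oplus(r+1)}
  \longrightarrow\cO(1)\longrightarrow0$$
  on $\PP^r$ to zero. Then $\PP^r\times\PP^r$ specializes to the bundle
  $X$ of lines in $\Omega(1)\oplus\cO(1)$, so the two manifolds are
  diffeomorphic. The divisor $-K_X$ is $r+1$ times the tautological class
  of $T_{\PP^r}\oplus\cO$, hence it is nef and big. It is trivial on the
  section $F$ given by the summand $\cO(1)$. Thus $X$ has Picard number
  two and a birational contraction, so it is not a product. The normal
  bundle of $F$ is $\Omega$. With $E=F$ we obtain
  $$(-1)^r\,E\cdot F=c_r(T_{\PP^r})=r+1\,.$$
\end{ex}

The second example shows that the integral structure cannot be ignored.

\begin{ex}
  Let $X$ be the blow-up of $\PP^2$ at a point, with exceptional curve
  $E$ and fiber class $f$. The classes $x=[E]+f/2$ and $f$ have square
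  zero, so
  $$\HH^*(X)=\QQ[x]/(x^2)\otimes\QQ[f]/(f^2)\,.$$
  Moreover $\widehat A(X)=1$. Rationally, then, $X$ looks like a product
  of two spheres. However, the component $2x$ of $c_1(X)=2x+2f$ is
  negative on $E$. Formula (\ref{sum}) reads here
  $1=\frac12+\frac12$.
\end{ex}

\begin{rem}
  Suppose that $\HH^*(X,\ZZ)$ has no torsion in theorem
  \ref{splitting}. Then $\HH^*(X_i,\ZZ)$ and $\HH^*(M_i,\ZZ)$ are direct
  summands of $\HH^*(X,\ZZ)$ with the same rational span, so they are
  equal. The composition $X_i\hookrightarrow X\to M_i$ therefore induces
  an isomorphism in integral cohomology. Both spaces are simply
  connected, so it is a homotopy equivalence.
\end{rem}

Finally, our proof that the classes $a_i$ are nef uses only the integral
cohomology ring. The homeomorphism enters once, through the Pontryagin
classes in (\ref{RR}). We do not know whether a homotopy equivalence
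would suffice.

\end{document}
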